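\documentstyle[aps,prl]{revtex}
\begin{document}

\title{Complete Relationship Between Giant Magnetoresistance and Anisotropic Magnetoresistance in Symmetric Spin Valves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which values Boltzmann transport allows for the four sheet conductances of a symmetric spin valve, with the moments parallel or antiparallel and directed along or across the current. The result is an inequality between the giant magnetoresistance (GMR) and the anisotropic magnetoresistance. It contains one microscopic parameter, the anisotropy of the scattering, and holds for arbitrary Fermi surfaces with vertex corrections, spin flips and specular reflection included. Every allowed set of values can be approached with either bulk or interfacial scattering alone. For valves with diffuse outer surfaces we show, in the relaxation time approximation, how the dependence on the two magnetic thicknesses separates these mechanisms without a fit.
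\end{abstract}

The in-plane conductance of a spin valve, in which two ferromagnetic (FM) layers enclose a non-magnetic spacer, responds to the magnetization in two ways. It depends on the relative alignment of the moments through the giant magnetoresistance (GMR)\cite{discovery}, and on their direction relative to the current through the anisotropic magnetoresistance (AMR)\cite{AMR}. Both effects have been calculated semi-classically\cite{Camley,Hood,Rijks}, and the GMR is known to be anisotropic itself\cite{Dieny}. Miller, Stojkovi\'c and Dahlberg\cite{Miller} found that this anisotropy is a nearly universal function of the GMR in 52 films, and concluded that bulk scattering dominates. They used a free-electron relaxation time model without specular reflection, and argued that the interfaces are isotropic. However, reflection can channel electrons in Co/Cu\cite{Bailey}, and interfacial AMR has since been observed in Co films\cite{Tokac}. It is therefore natural to ask what relationship between GMR and AMR survives without these assumptions.

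In this letter we answer this question completely for a symmetric valve, whose two halves are mirror images. Whereas the earlier calculations give the conductance of a chosen model, we obtain necessary and sufficient conditions on the measured conductances, valid for the full collision integral. We then treat unequal halves and return to the problem of distinguishing bulk from interfacial scattering. All results are analytical, and their ranges of validity are listed in Table 1.

Following Ref.\ \onlinecite{Miller}, we label the sheet conductance $G$ by the alignment of the moments ($\uparrow\uparrow$ or $\uparrow\downarrow$) and by their orientation relative to the current ($\parallel$ or $\perp$). In either orientation we set
\begin{mathletters}
\begin{equation}
GMR=G^{\uparrow\uparrow}-G^{\uparrow\downarrow},\qquad m=GMR/G^{\uparrow\uparrow},
\end{equation}
with $\Delta GMR=GMR_\perp-GMR_\parallel$. The AMR of the two magnetic states is described by
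\begin{equation}
r_P=G^{\uparrow\uparrow}_\perp/G^{\uparrow\uparrow}_\parallel,\qquad
r_A=G^{\uparrow\downarrow}_\perp/G^{\uparrow\downarrow}_\parallel .
\end{equation}
\end{mathletters}
The ratios $m_\parallel$, $r_P$ and $r_A$ fix the four conductances up to a common factor. By exchanging the labels $\parallel$ and $\perp$ if necessary, we may take $r_A\le r_P$, which is the same as $m_\parallel\le m_\perp$.

Suppose that rotating the magnetization changes the scattering by at most a factor $\eta=e^\epsilon>1$, in the sense of Eq.\ (\ref{eta}) below. Our central result is that every symmetric valve obeys
\begin{mathletters}
\label{main}
\begin{equation}
m_\parallel\ge0,\qquad \eta^{-1}\le r_A\le r_P\le\eta ,
\label{box}
\end{equation}
\begin{equation}
\sqrt{(r_P-\eta^{-1})(r_A^{-1}-\eta^{-1})}-\sqrt{(\eta-r_P)(\eta-r_A^{-1})}
\le(\eta-\eta^{-1})\sqrt{m_\parallel}\,,
\label{rel}
\end{equation}
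\end{mathletters}
and that {\em any} four positive numbers obeying Eq.\ (\ref{main}) are approached arbitrarily closely by the conductances of such a valve. Thus Eq.\ (\ref{main}) cannot be improved without further information about the sample. It has two simpler consequences, both sharp:
\begin{equation}
\left|{\rm artanh}\sqrt{m_\perp}-{\rm artanh}\sqrt{m_\parallel}\right|\le\epsilon ,
\label{rap}
\end{equation}
\begin{equation}
|\Delta GMR|\le\epsilon\sqrt{GMR_\parallel\,(4G^{\uparrow\downarrow}_\parallel+GMR_\parallel)}
+O(\epsilon^2G^{\uparrow\uparrow}_\parallel).
\label{env}
\end{equation}
For example, $m_\parallel=10\%$ and $\eta=1.04$ confine $m_\perp$ to the range 7.9--12.3\%. In the other direction, Eq.\ (\ref{main}) gives the best lower bound on the microscopic anisotropy that the four conductances can provide. The values $m_\parallel=10\%$, $r_P=1.01$ and $r_A=1$ would require $\eta>1.016$.

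For the derivation we consider a finite stack of homogeneous layers normal to $z$, with the electric field $E$ along $x$. The Fermi surfaces may have any shape and may depend on spin, except in the spacer. We make three physical assumptions, all shared by Ref.\ \onlinecite{Miller}. First, the AMR is due to scattering, so that the bands do not change when the magnetization ${\bf M}$ is rotated. This excludes intrinsic AMR\cite{Zeng}. Second, effects odd in ${\bf M}$, such as the Lorentz force and skew scattering, are neglected, so that bands and scattering are reciprocal. Third, the disorder-averaged film is invariant under a rotation by $\pi$ about $z$.

With $f-f_0=-eEg\,\partial f_0/\partial\varepsilon$, the linearized Boltzmann equation and the sheet conductance are
\begin{equation}
v_z\partial_zg+Cg=v_x,\qquad G=\int dz\int d\nu\,v_xg .
\label{boltz}
\end{equation}
Here $d\nu=e^2dS_F/(8\pi^3\hbar|{\bf v}|)$ runs over the Fermi surfaces of all bands and both spins, and
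\begin{equation}
Cg(k)=\int d\nu'\,W(k,k')\,[g(k)-g(k')] ,
\end{equation}
where $W(k,k')=W(k',k)=W(-k,-k')\ge0$ may include spin flips. By the twofold symmetry, $g$ is odd in the in-plane wave vector ${\bf k}_t$. On such functions we take $C$ and $C^{-1}$ to be bounded, which means that the relaxation rates are finite and nonzero. The relaxation time approximation is the case $C=1/\tau(k)$.

The symmetries pair each state having $v_z>0$ with its mirror image $({\bf k}_t,-k_z)$. Let $g_\pm$ be the values of $g$ on such a pair, and put $\psi=(g_++g_-)/2$, $\chi=(g_+-g_-)/2$ and $u=|v_z|$. Since $C$ commutes with the mirror operation, it acts on $\psi$ and $\chi$ through separate positive operators $C_e$ and $C_o$. Equation (\ref{boltz}) becomes
\begin{equation}
u\partial_z\chi+C_e\psi=v_x,\qquad u\partial_z\psi+C_o\chi=0 .
\label{parity}
\end{equation}
With $\langle\phi,\psi\rangle=2\int_{v_z>0}d\nu\,\phi\psi$, we have $G=J(\psi)\equiv\int dz\,\langle v_x,\psi\rangle$.

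At each interface or outer surface we allow a general boundary condition $g_{out}=Sg_{in}$, labeling each outgoing state by its incoming partner. Reciprocity makes $S$ symmetric with respect to the flux weight $u\,d\nu$. Each outgoing value is an average of incoming ones and flux is conserved, so the Schwarz inequality gives $\|S\|\le1$. Now $g_{in}=\psi+j$ and $g_{out}=\psi-j$, where $j=\chi$ below the interface and $j=-\chi$ above it. Hence
\begin{equation}
j=Y\psi,\qquad Y=(1-S)(1+S)^{-1}\ge0 .
\label{Y}
\end{equation}
We take $Y$ to be bounded and treat perfect transparency as a limit. An interface with specular transmission probability $T^s$ for spin $s$, and no specular reflection, has $S=\pm T^s$ on the even and odd combinations of its two sides. There $Y=(1\mp T^s)/(1\pm T^s)$.

The meaning of $\eta$ is that, as quadratic forms,
\begin{equation}
\eta^{-1}C_\parallel\le C_\perp\le\eta C_\parallel,\qquad
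\eta^{-1}Y_\parallel\le Y_\perp\le\eta Y_\parallel
\label{eta}
\end{equation}
in every layer and at every boundary. The form of $C$ is $\frac12\int d\nu\,d\nu'\,W[g(k)-g(k')]^2$, so the first condition holds whenever no transition rate changes by more than a factor $\eta$. In the fit of Ref.\ \onlinecite{Miller} only the majority mean free path changes, and $\eta=\lambda^\uparrow_\perp/\lambda^\uparrow_\parallel=1.04$.

We now apply the even-parity variational method of neutron transport and radiative transfer\cite{Vladimirov}. Cut the valve at the middle of the spacer, and label the spins in each half relative to the magnetization of that half. All operators $C$ and $Y$ are then the same in the two magnetic states. Only the matching across the cut differs:
\begin{equation}
\psi^s_{below}=\psi^s_{above}\quad(\uparrow\uparrow),\qquad
\psi^s_{below}=\psi^{-s}_{above}\quad(\uparrow\downarrow),
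\label{match}
\end{equation}
and likewise for $\chi$. Multiply the first of Eqs.\ (\ref{parity}) by a function $\phi$ obeying the same matching, integrate by parts in each layer, and eliminate $\chi$ by the second equation and Eq.\ (\ref{Y}). The terms at the cut cancel, leaving $Q(\phi,\psi)=J(\phi)$, where
\begin{equation}
Q(\phi,\psi)=\int dz\left[\langle\phi,C_e\psi\rangle
+\langle u\partial_z\phi,C_o^{-1}u\partial_z\psi\rangle\right]
+\sum_{boundaries}\langle\phi,uY\psi\rangle .
\end{equation}
The functions with $\phi$ and $u\partial_z\phi$ square integrable in each layer have boundary values that are square integrable with the flux weight. They form a Hilbert space with scalar product $Q$. The solution $\psi$ therefore exists and is unique, and completing the square gives
\begin{equation}
G=\max_\phi\,[\,2J(\phi)-Q(\phi,\phi)\,],
\label{var}
\end{equation}
with $\phi$ subject to Eq.\ (\ref{match}).

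Let $G^0$ be the same maximum with no condition at the cut. In a symmetric valve the unique unconstrained maximizer is mirror symmetric, so it satisfies the $\uparrow\uparrow$ matching automatically and $G^{\uparrow\uparrow}=G^0$. Thus {\em the antiparallel state solves the same variational problem as the parallel one, with an added linear constraint}. In particular $m\ge0$. Inversion reverses inequalities between positive operators, so Eq.\ (\ref{eta}) also holds for $C_o^{-1}$, and
\begin{equation}
\eta^{-1}Q_\parallel\le Q_\perp\le\eta Q_\parallel .
\label{Q}
\end{equation}
Multiplying $Q$ by a constant divides the maximum (\ref{var}) by that constant. This proves Eq.\ (\ref{box}).

To prove Eq.\ (\ref{rel}), define angles in $[0,\pi/2]$ by $m_\parallel=\sin^2\Theta$ and
\begin{equation}
r_P=a\cos^2\theta_P+b\sin^2\theta_P,\qquad
r_A^{-1}=a^{-1}\cos^2\theta_A+b^{-1}\sin^2\theta_A ,
\label{angles}
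\end{equation}
with $a=\eta$ and $b=\eta^{-1}$. The left side of Eq.\ (\ref{rel}) equals $(\eta-\eta^{-1})\sin(\theta_A-\theta_P)$. We must therefore show that
\begin{equation}
\theta_A-\theta_P\le\Theta .
\label{tri}
\end{equation}
Take $Q_\parallel$ as the scalar product $(\cdot,\cdot)$, and let $\psi_0$ be the unconstrained maximizer for this orientation, so that $J(\phi)=(\psi_0,\phi)$. The constrained maximizer $\psi_1$ is the orthogonal projection of $\psi_0$ on the $\uparrow\downarrow$ subspace. It follows that
\begin{equation}
G^{\uparrow\uparrow}_\parallel=(\psi_0,\psi_0),\qquad
G^{\uparrow\downarrow}_\parallel=(\psi_1,\psi_1)=(\psi_0,\psi_1),
\end{equation}
and the unit vectors $e_i$ along $\psi_i$ satisfy $(e_0,e_1)=\cos\Theta$. By Eq.\ (\ref{Q}), $Q_\perp$ is represented by a symmetric operator
\begin{equation}
B=\eta^{-1}U+\eta(1-U),\qquad 0\le U\le1 .
\end{equation}
Write $(e_i,Ue_i)=\cos^2\theta_i$ with $0\le\theta_i\le\pi/2$. The function $1/x$ lies below its chord on $[\eta^{-1},\eta]$, so $B^{-1}\le\eta U+\eta^{-1}(1-U)$. Consequently
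\begin{equation}
r_P=(e_0,B^{-1}e_0)\le\eta\cos^2\theta_0+\eta^{-1}\sin^2\theta_0 ,
\end{equation}
which means $\theta_0\le\theta_P$. Next, the best multiple of $\psi_1$, used as a trial function for $G^{\uparrow\downarrow}_\perp$, gives
\begin{equation}
r_A^{-1}\le(e_1,Be_1)=\eta^{-1}\cos^2\theta_1+\eta\sin^2\theta_1 ,
\end{equation}
which means $\theta_1\ge\theta_A$. Finally, the Schwarz inequality for $U$ and for $1-U$ yields
\begin{equation}
\cos\Theta=(e_0,Ue_1)+(e_0,(1-U)e_1)\le\cos\theta_0\cos\theta_1+\sin\theta_0\sin\theta_1 .
\end{equation}
Hence $|\theta_1-\theta_0|\le\Theta$, and Eq.\ (\ref{tri}) follows.

To obtain Eq.\ (\ref{rap}), put $\sqrt m=\tanh y$. Equations (\ref{angles}) and (\ref{tri}) give
\begin{equation}
{\cosh y_\perp\over\cosh y_\parallel}=\sqrt{r_P\over r_A}\le{r_P+r_A^{-1}\over2}
=\cosh\epsilon+\sinh\epsilon\,\sin(\theta_A+\theta_P)\sin(\theta_A-\theta_P)
\le\cosh\epsilon+\sinh\epsilon\,\tanh y_\parallel .
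\end{equation}
Thus $y_\parallel\le y_\perp\le y_\parallel+\epsilon$. Once the GMR is identified with an angle, this consequence is an instance of the generalized Wielandt inequality\cite{Wielandt}; the chord estimate is the usual step in the proof of the Kantorovich inequality. For Eq.\ (\ref{env}) we insert $B=1-\epsilon(2U-1)+O(\epsilon^2)$ in Eq.\ (\ref{var}). To first order,
\begin{equation}
\Delta GMR=\epsilon\,{\rm Re}\left[G^{\uparrow\uparrow}_\parallel e^{2i\theta_0}
-G^{\uparrow\downarrow}_\parallel e^{2i\theta_1}\right].
\label{first}
\end{equation}
The squared modulus of the bracket is $GMR_\parallel^2+4G^{\uparrow\uparrow}_\parallel G^{\uparrow\downarrow}_\parallel\sin^2(\theta_1-\theta_0)$, and $\sin^2(\theta_1-\theta_0)\le m_\parallel$ gives the result.

We turn to the converse. Take specular outer surfaces, transparent interfaces and a free-electron spacer of vanishing thickness. In the FM layers, of thickness $t$, let the Fermi sphere of spin $s$ be stretched along $k_z$ by a factor $c_s$. This is equivalent to a free-electron layer of thickness $t_s=c_st$ and mean free path $\lambda^s=v_F\tau^s$. An electron with $\mu=(1-k_t^2/k_F^2)^{1/2}$ crosses it in a time $t_s/v_F\mu$, and survives with probability $\exp(-t_s/\lambda^s\mu)$. As $t\to0$ at fixed $\mu$, the solution $g$ tends to $v_x$ divided by the scattering rate averaged over a round trip. Since $|g|\le|v_x|\max\tau$, the limit may be taken inside Eq.\ (\ref{boltz}). To leading order one finds a resistor network\cite{Edwards},
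\begin{equation}
G^{\uparrow\uparrow}=2K(t_\uparrow\lambda^\uparrow+t_\downarrow\lambda^\downarrow),\qquad
G^{\uparrow\downarrow}={2K(t_\uparrow+t_\downarrow)^2\over t_\uparrow/\lambda^\uparrow+t_\downarrow/\lambda^\downarrow},
\label{net}
\end{equation}
with $K=e^2k_F^2/3\pi h$. Now choose
\begin{equation}
{t_\downarrow\over t_\uparrow}=\tan\theta_A\tan\theta_P,\qquad
{\lambda^\uparrow_\parallel\over\lambda^\downarrow_\parallel}={\tan\theta_A\over\tan\theta_P},\qquad
\lambda^\uparrow_\perp=a\lambda^\uparrow_\parallel,\qquad
\lambda^\downarrow_\perp=b\lambda^\downarrow_\parallel ,
\end{equation}
where the angles are arbitrary, with $0$ and $\pi/2$ understood as limits. Substitution in Eq.\ (\ref{net}) reproduces Eq.\ (\ref{angles}) and gives $m_\parallel=\sin^2(\theta_A-\theta_P)$.

Let data obeying Eq.\ (\ref{main}) be given. If $r_A=r_P$, take $a=b=r_P$ and $\theta_A-\theta_P=\Theta$. Otherwise move $(a,b)$ along the segment from $(r_P,r_A)$ to $(\eta,\eta^{-1})$, and determine the angles from Eq.\ (\ref{angles}). Their difference is $\pi/2$ at the start and, by Eq.\ (\ref{tri}), at most $\Theta$ at the end. At some point it equals $\Theta$, and the corresponding valve satisfies Eq.\ (\ref{eta}) and has the prescribed $m_\parallel$, $r_P$ and $r_A$. The overall scale is free, because multiplying all thicknesses and mean free paths by $c$ multiplies $G$ by $c^2$. This completes the proof.

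The choice $a=b^{-1}=\eta$ also shows that both consequences are sharp. For $t_\uparrow=t_\downarrow$ one has $y=\frac12\ln(\lambda^\uparrow/\lambda^\downarrow)$, which gives equality in Eq.\ (\ref{rap}). For general $t_s$, Eq.\ (\ref{first}) holds with $\theta_0=\theta_P$ and $\theta_1=\theta_P+\Theta$. The imaginary part of its bracket passes through zero as $\theta_P$ runs from $0$ to $\pi/2-\Theta$, and there Eq.\ (\ref{env}) is an equality.

The same data can be produced by interfacial scattering. Give the FM layers one mean free path $\Lambda$, independent of spin and orientation, and give each interface the transmission $T^s=\exp(-t_s/\lambda^s\mu)$, the remainder being scattered diffusely. The preceding argument leads to Eq.\ (\ref{net}) with $1/\lambda^s$ replaced by $1/\lambda^s+1/\Lambda$, and we then let $\Lambda\to\infty$. The eigenvalues of $Y$ are $\tanh(t_s/2\lambda^s\mu)$ and its inverse. They obey Eq.\ (\ref{eta}) because $\tanh x$ is increasing and concave for $x\ge0$. Hence the four conductances of a film cannot, by themselves, locate the scattering.

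Valves with unequal halves require a separate statement. Denote the FM layers by 1 and 3, and put $w_{is}=t_{is}/\lambda^s_i$. The thin valve above then has
\begin{equation}
G=K\sum_s{(t_{1s}+t_{3s'})^2\over w_{1s}+w_{3s'}},
\end{equation}
with $s'=s$ in the $\uparrow\uparrow$ state and $s'=-s$ in the $\uparrow\downarrow$ state. When $t_{1\downarrow}$, $t_{3s}$ and $w_{1\uparrow}$ tend to zero, the two conductances become $Kt_{1\uparrow}^2/w_{3\uparrow}$ and $Kt_{1\uparrow}^2/w_{3\downarrow}$, which are independent. For a single arbitrary valve, therefore, the only constraint is $\eta^{-1}\le r_{P,A}\le\eta$, which follows from Eq.\ (\ref{Q}). A relationship is recovered if one also measures the two symmetric valves made by doubling each half. The unconstrained maximum splits into two halves, so $G^0$ is the mean of the conductances $G^{\uparrow\uparrow}$ of these two valves. Our proof used symmetry only to identify $G^0$. Equations (\ref{main})--(\ref{env}) thus hold for any valve when $(G^{\uparrow\uparrow},G^{\uparrow\downarrow})$ is replaced by $(G^0,G^{\uparrow\uparrow})$ or by $(G^0,G^{\uparrow\downarrow})$.

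Equation (\ref{var}) also limits the GMR that a given spin asymmetry can produce in any valve. Assume spin-independent bands and no spin flips, and let the majority and minority versions of every $C$ and $Y$ differ by at most a factor $\alpha$. The two spin channels have the same $J$, and the mean $\bar Q$ of their forms does not depend on the alignment. With $\bar Q$ as the scalar product, the two forms are $1\pm D$, where $\|D\|\le\beta=(\alpha-1)/(\alpha+1)$. Writing $J(\phi)=(\bar\psi,\phi)$, we find $G=2(\bar\psi,(1-D^2)^{-1}\bar\psi)$. In either state this lies between $2(\bar\psi,\bar\psi)$ and $2(\bar\psi,\bar\psi)/(1-\beta^2)$. Hence
\begin{equation}
m\le\beta^2 ,
\label{beta}
\end{equation}
so the resistor network value\cite{Edwards} is never exceeded. If only the transmission depends on spin and there is no specular reflection, then $\beta=|T^\uparrow-T^\downarrow|/(1-T^\uparrow T^\downarrow)$. For $T^\uparrow=0.55$ and $T^\downarrow=0.45$ this gives $m<1.8\%$ at all thicknesses. Nearly equal transmission coefficients would therefore indeed require bulk scattering to explain a large GMR.

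The evidence for $T^\uparrow\approx T^\downarrow$ in Ref.\ \onlinecite{Miller} was the collapse of the data on one curve. To examine it, and to obtain an exact test, we now vary the FM thicknesses $t_1$ and $t_3$. We keep the relaxation time approximation and the diffuse outer surfaces of that work, with no spin flips and with the same FM material and interface on both sides. We add a specular reflection probability $R^s$ on the spacer side. Specular processes conserve ${\bf k}_t$, and each layer has at most one pair of states per spin at each ${\bf k}_t$. The quantities $T^s$, $R^s$ and $\tau^s$ may depend on ${\bf k}_t$ and on the orientation, but not on the thicknesses.

Integrating Eq.\ (\ref{boltz}) from the outer surface, one finds that a FM layer of thickness $t$ delivers to its interface the value
\begin{equation}
h_s(t)=v_x\tau^s(1-e^{-\kappa_st}),\qquad \kappa_s=1/u\tau^s .
\end{equation}
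A unit value of $g$ entering the layer contributes the same $h_s(t)$ to $G$, with the weight $d\omega=u\,d\nu=(e^2/h)\,d^2k_t/4\pi^2$. Let $\xi$ be the probability of crossing the spacer without scattering. Summing the multiple reflections, we obtain the probability of passing from one FM layer to the other, $\Pi_{ss'}=\xi T^sT^{s'}/(1-\xi^2R^sR^{s'})$. An electron which enters a FM layer from the spacer cannot return unscattered, so every other path involves at most one of the two thicknesses. With $s,s'=\pm1$,
\begin{equation}
GMR(t_1,t_3)=F(t_1)+F(t_3)+2\int d\omega\sum_{s,s'}ss'\,\Pi_{ss'}\,h_s(t_1)h_{s'}(t_3).
\label{paths}
\end{equation}
For $R^s=0$ each of the other paths meets at most one magnetization, and then $F=0$.

In the model of Ref.\ \onlinecite{Miller} one has $R^s=0$ and $T^\uparrow=T^\downarrow$, so each FM layer enters Eq.\ (\ref{paths}) through the factor $h_\uparrow-h_\downarrow$. This is proportional to $1/\lambda^\downarrow-1/\lambda^\uparrow$ for a thin layer and to $\lambda^\uparrow-\lambda^\downarrow$ for a thick one. With the fitted values $\lambda^\uparrow_\parallel=30$ nm, $\lambda^\uparrow_\perp=31.2$ nm and $\lambda^\downarrow=3$ nm, rotation multiplies these quantities by 1.0043 and 1.0444. The slope $\Delta GMR/GMR$ at vanishing $GMR$ is then 0.86\% if both layers are thin, but 4.9\% if one is thin and the other thick. The observed collapse is thus not a general law even of that model. It may reflect the samples studied, since four of the six series share the same pinned layer.

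An exact test follows from Eq.\ (\ref{paths}). Choose any $t_0\ge0$ and $t>0$, write $GMR_{ij}=GMR(t_0+it,t_0+jt)$, and form, in either orientation,
\begin{equation}
N=GMR_{11}+GMR_{22}+GMR_{03}-GMR_{21}-GMR_{13}-GMR_{02}.
\end{equation}
This is the mixed difference $GMR_{i+1,j+1}-GMR_{i+1,j}-GMR_{i,j+1}+GMR_{ij}$ at $(i,j)=(1,1)$, minus its value at $(0,2)$. The mixed difference removes $F$ and replaces $h_sh_{s'}$ by $d_sd_{s'}\zeta_s^i\zeta_{s'}^j$, where $\zeta_s=e^{-\kappa_st}$ and $d_s=h_s(t_0+t)-h_s(t_0)$. The terms with $s=s'$ depend only on $i+j$ and cancel, leaving
\begin{equation}
N=2\int d\omega\,\Pi_{\uparrow\downarrow}\,d_\uparrow d_\downarrow
\left(e^{-\kappa_\uparrow t}-e^{-\kappa_\downarrow t}\right)^2 .
\label{N}
\end{equation}
Thus $N=0$ whenever the bulk attenuation $\kappa_s$ is independent of spin, {\em however strongly the interfaces transmit, reflect or channel one spin}. For spin-independent bands the integrand is non-negative, and $N>0$ exactly when $\tau^\uparrow\ne\tau^\downarrow$ on a finite fraction of the current-carrying states transmitted for both spins. Since $t_0$ is arbitrary, a common unknown offset of the thicknesses does not affect the test. Thickness dependence has been used before to extract mean free paths\cite{Gurney}, to isolate channeling\cite{Bailey}, and to separate bulk and interface terms for perpendicular currents\cite{Valet}. The advantage of Eq.\ (\ref{N}) is that it requires no fitted or calculated parameter.

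For $R^s=0$ and spin-independent bands the bulk contribution itself can be extracted. We define it as the value $GMR_b$ which remains when both transmission coefficients are replaced by $(T^\uparrow T^\downarrow)^{1/2}$. From Eq.\ (\ref{paths}),
\begin{equation}
GMR-GMR_b=2\int d\omega\,\xi\,(T^\uparrow-T^\downarrow)\sum_ss\,T^sh_s(t_1)h_s(t_3).
\end{equation}
Since $h_s'(0)=v_x/u$ for both spins, the initial slope of the GMR is
\begin{equation}
\Gamma(t)\equiv\partial_{t_1}GMR(t_1,t)\big|_{t_1=0}
=2\int d\omega\,\xi\,(T^\uparrow-T^\downarrow)\,{v_x\over u}\sum_ss\,T^sh_s(t).
\end{equation}
The identity $h_s(t_1)h_s(t_3)=(v_x/u)\int_0^{t_1}dz\,[h_s(z+t_3)-h_s(z)]$ then gives
\begin{equation}
GMR_b(t_1,t_3)=GMR(t_1,t_3)-\int_0^{t_1}dz\,[\,\Gamma(z+t_3)-\Gamma(z)\,].
\label{sep}
\end{equation}
The right side contains only measurable quantities, although $\Gamma$ requires an extrapolation to zero thickness. A lower bound needs no extrapolation. With $x=\kappa t$ we have $h\propto\int_0^1e^{-xz}dz$, so $-d\ln|h|/dx\ge e^{-x}/2$ and $|\ln(h_\uparrow/h_\downarrow)|\ge|\zeta_\uparrow-\zeta_\downarrow|/2$. Also $(h_\uparrow-h_\downarrow)^2\ge h_\uparrow h_\downarrow\ln^2(h_\uparrow/h_\downarrow)$, because $\sinh^2z\ge z^2$. Comparing with Eq.\ (\ref{N}) at $t_0=0$, where $GMR_{0j}=0$, we find
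\begin{equation}
GMR_b(t,t)\ge{1\over4}\left[GMR(t,t)+GMR(2t,2t)-GMR(2t,t)-GMR(t,3t)\right].
\label{low}
\end{equation}

In conclusion, Eq.\ (\ref{main}) is the complete relationship which semi-classical transport imposes on the GMR and the scattering-induced AMR of a symmetric spin valve. It follows from the fact that the antiparallel state is a constrained version of the parallel one, and it applies equally to bulk and interfacial scattering. The two mechanisms are distinguished instead by the joint dependence of the GMR on both FM thicknesses, through Eqs.\ (\ref{N}), (\ref{sep}) and (\ref{low}). We have analyzed no experimental data, and our results do not exclude a bulk origin of the GMR in the films of Ref.\ \onlinecite{Miller}. Measurements on six valves would test for a bulk contribution directly.

\begin{table}
\caption{Range of validity of the results. All assume Boltzmann transport with reciprocal scattering, a twofold axis normal to the film, and bands independent of the direction of ${\bf M}$.}
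\begin{tabular}{|l|l|l|}
Result & Samples & Further assumptions \\
\hline
Eqs.\ (\ref{main})--(\ref{env}) & one symmetric valve & none \\
\hline
Eqs.\ (\ref{main})--(\ref{env}) with $G^0$ & any valve and its two doubled halves & none \\
\hline
Eq.\ (\ref{beta}) & any valve & spin-independent bands, no spin flips \\
\hline
Eq.\ (\ref{N}) & six trilayers & model of Eq.\ (\ref{paths}) \\
\hline
Eqs.\ (\ref{sep}), (\ref{low}) & thickness series; four trilayers & as above, with $R^s=0$ and spin-independent bands
\end{tabular}
\end{table}

\end{document}
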